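\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hp}{\C_+}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\unit}{\operatorname{unit}}
\newcommand{\Out}{\operatorname{Out}}
\allowdisplaybreaks
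\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=*,itemsep=4pt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Short proofs for the cubic NLS with $L^2$ data]
{Short proofs of generic failure of modified scattering and of
generalized modified scattering for the 1D defocusing cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40, 34L40}
\keywords{Defocusing cubic NLS, modified scattering, Hardy spaces, Baire category}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of X.~Chen on the one-dimensional
defocusing cubic nonlinear Schr\"odinger equation with data in $L^2(\R)$.
The first says that modified scattering with a fixed profile fails for some
real datum in $L^1\cap\bigcap_mH^m$ of any given mass. By changing the sign
of a distant bump, we show that it fails for a generic such datum. The second
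says that every $L^2$ solution has strong asymptotics along the rays $x=2tz$,
with an amplitude given by the transmission density and a phase built from the
initial scattering data. We obtain it, with the same phase, from a pointwise
identity for a scalar form of the inverse scattering problem, weak compactness
and Vitali's theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

This paper concerns the behavior as $t\to+\infty$ of the solutions of
\begin{equation}\label{eq:nls}
\begin{cases}
 \ii\partial_t u+\partial_x^2u=2|u|^2u,\\
 u(0)=u_0\in L^2(\R),
\end{cases}
\qquad (t,x)\in\R\times\R.
\end{equation}
Chen \cite{Chen} recently proved that the classical description of this
behavior breaks down for data without a spatial weight, and that a weaker
description holds for all data. Our purpose is to prove both results by
simpler arguments.

\subsection{The flow and its two profiles}

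By Tsutsumi's theorem \cite{Tsutsumi}, \eqref{eq:nls} defines a global flow
$S(t)$ on $L^2$ which conserves the norm. The underlying contraction argument
has a time step that depends only on the mass. Hence $S(t)$ is Lipschitz on each
ball of $L^2$, with a constant at most $Ce^{Ct}$, where $C$ depends on the radius.

With $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-\ii x\xi}f(x)\dd x$, the Fourier
profile and the ray profile of a solution are
\[
 F_{u_0}(t,\xi)=e^{\ii t\xi^2}\widehat{S(t)u_0}(\xi),\qquad
 G_{u_0}(t,z)=\sqrt{2t}\,e^{-\ii tz^2}(S(t)u_0)(2tz).
\]
Each is the image of $S(t)u_0$ under a unitary operator, and for the free
equation each converges in $L^2$.

\subsection{Long-range scattering}

The cubic term produces a logarithmic rotation of these profiles. Modified
scattering with a fixed profile is the assertion that, for some $V\in L^2$,
\begin{equation}\label{eq:fixed}
 \bigl\|F_{u_0}(t)-Ve^{-\ii|V|^2\log t}\bigr\|_2\longrightarrow0.
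\end{equation}
The rotation was found by Zakharov and Manakov \cite{ZakharovManakov}, and Its
\cite{Its} related it to a model problem solved by parabolic cylinder functions.
For small localized data, the final-state problem was solved by Ozawa
\cite{Ozawa} and the Cauchy problem by Hayashi and Naumkin \cite{HayashiNaumkin};
other proofs are in \cite{LindbladSoffer,KatoPusateri,IfrimTataru2015}. Using
their steepest descent method \cite{DeiftZhou1993}, Deift and Zhou
\cite{DeiftZhou2003} obtained ray asymptotics whenever $u_0\in H^1$ and
$xu_0\in L^2$. Unweighted data were treated in \cite{Chen}, which contains the
only earlier proofs of the two theorems below that we know.

\subsection{Statement of the results}

Let $r_u$ be the reflection coefficient of $u\in L^2$, recalled in
Subsection~\ref{sec:direct}, and put
\[
 \ell_u(k)=-\log\bigl(1-|r_u(k)|^2\bigr),\qquad
 \rho_u(z)=\frac1{2\pi}\ell_u(-z/2).
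\]
The transmission density $\rho_u$ is conserved by the flow and has integral
$\|u\|_2^2$. For $M>0$ let
\[
 \Sigma_M=\Bigl\{u\in L^1\cap\bigcap_{m\in\N}H^m:\
 u\text{ is real-valued},\ \|u\|_2=M\Bigr\}.
\]
With the topology of the $L^1$ and $H^m$ norms, this is a nonempty closed subset
of a Fr\'echet space. Its residual subsets are therefore dense.

\begin{theorem}[Generic failure of a fixed profile]\label{thm:failure}
Let $M>0$. Every $u_*$ in a residual subset of $\Sigma_M$ has the following
properties.
\begin{enumerate}
\item The function $xu_*$ is not in $L^2$.
\item The corrected profile $e^{\ii\rho_{u_*}\log t}F_{u_*}(t)$ does not converge
in $L^2$, and \eqref{eq:fixed} with $u_0=u_*$ fails for every $V\in L^2$.
\end{enumerate}
\end{theorem}

The phase in the second theorem is defined in Subsection~\ref{sec:construction}.
One smooths the datum, restricts its reflection coefficient to a shrinking
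interval around $-z/2$, and solves the linear inverse problem for this
restriction. An admissible regularization is a choice of the smoothing and of the
intervals.

\begin{theorem}[Generalized modified scattering]\label{thm:generalized}
Let $u_0\in L^2$. For every admissible regularization, the phase $\Phi_{u_0}$ is
jointly measurable on $(0,\infty)\times\R$, has modulus one, and satisfies the
following.
\begin{enumerate}
\item As $t\to+\infty$,
\begin{equation}\label{eq:generalized}
 \bigl\|G_{u_0}(t)-\sqrt{\rho_{u_0}}\,\Phi_{u_0}(t)\bigr\|_2\longrightarrow0.
\end{equation}
In particular, $|G_{u_0}(t)|\to\sqrt{\rho_{u_0}}$ in $L^2$ and
$|G_{u_0}(t)|^2\to\rho_{u_0}$ in $L^1$.
\item The phase $\widetilde\Phi_{u_0}$ of any other admissible regularization obeys
\[
 \int_\R|\Phi_{u_0}(t,z)-\widetilde\Phi_{u_0}(t,z)|^2\rho_{u_0}(z)\dd z
 \longrightarrow0.
\]
\end{enumerate}
\end{theorem}

\subsection{Comments on the results}

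\noindent\textit{Comparison of the statements.}
Theorem~\ref{thm:failure} contains \cite[Theorem~1.1]{Chen}, which provides one
datum of each mass. Theorem~\ref{thm:generalized} is \cite[Theorem~1.2]{Chen}.
The phase constructed there is one of ours, but we allow arbitrary endpoints for
the intervals and do not need to average over them. A third theorem of \cite{Chen}
compares \eqref{eq:generalized} with the Deift--Zhou formula for weighted data.
We do not revisit that comparison.

\smallskip
\noindent\textit{What is used.}
We rely on the Cauchy theory, the linear Strichartz estimate, textbook analysis,
and the facts on the \emph{direct} scattering transform listed in
Subsection~\ref{sec:direct}. No result of \cite{Chen} is used.

The proof of Theorem~\ref{thm:failure} in \cite{Chen} combines the Deift--Zhou
asymptotics, an expansion of their phase under the insertion of a bump, an
induction on bumps and times, and the nonlinear $L^6$ bound of
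\cite{IfrimTataru2023}. Our proof needs none of these. For
Theorem~\ref{thm:generalized}, we avoid the half-line inverse spectral theorem and
the compactness of inverse potentials \cite[\S\S2.2--2.3]{Chen}, the estimates on
half-line transmissions \cite[\S5.1]{Chen}, and the averaged rectangle estimate
\cite[\S5.2]{Chen}. In fact, no potential is ever reconstructed from a reflection
coefficient.

\smallskip
\noindent\textit{Origin of the ideas.}
The definition of the phase is Chen's, and so is the outline of the proof of
Theorem~\ref{thm:generalized}: rescale around almost every ray, divide by the
coefficient $a$ to gain compactness, use the mass to obtain strong convergence,
and compare with the restricted problem through an analytic quotient. The use of
distant bumps and the comparison of Poisson integrals in
Lemma~\ref{lem:modulus} also come from \cite{Chen}.

Our scalar problem is a classical real-linear conjugation problem, named after
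Markushevich; see \cite{Sabitov}. Lemma~\ref{lem:height} is a weak-convergence
version of the contour deformation of \cite{DeiftZhou1993}, and is close in spirit
to Do's real-variable method \cite{Do}. Category arguments have been used to turn
long-time instability into generic behavior by Hani \cite{Hani} and by G\'erard and
Grellier \cite{GerardGrellier}.

\subsection{Strategy of the proof}

We write the inverse problem with reflection coefficient $R$ as one boundary
relation $\bar\phi=\psi+R\phi$ between two analytic functions. Taking the modulus
of $\bar\phi-\psi$ gives
\begin{equation}\label{eq:key}
 |\psi|^2+(1-|R|^2)|\phi|^2=2\Re(\phi\psi).
\end{equation}
The right side is harmonic. This yields all the bounds we need, with no dependence
on $1-\|R\|_\infty$ and no reference to a potential.

These bounds allow two weak limits. At distance $t^{-1/2}$ from the stationary
point, the limit is the parabolic cylinder model up to a rotation, and this
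rotation determines the phase of $G_{u_0}$. At a fixed height, the limit is an
explicit diagonal matrix. The quotient of the restricted and the full solutions
therefore tends to the identity at a fixed height. It is also analytic across the
interval and stays in a normal family. By Vitali's theorem it tends to the
identity near the stationary point as well, so the restricted problem gives the
same rotation.

For Theorem~\ref{thm:failure} we compare the two data $v\pm q(\cdot-X)$, with $q$
small. At a fixed time their solutions are close when $X$ is large. Their densities
differ by an amount which does not decay with $X$, so the correcting factors
$e^{\ii\rho\log t}$ drift apart. Thus the corrected profiles cannot settle down
uniformly on an open set of data, and Baire's theorem applies.

Section~\ref{sec:spectral} sets up the inverse problem and proves the bounds.
Section~\ref{sec:ray} treats the stationary scale, and Section~\ref{sec:phase}
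completes the proof of Theorem~\ref{thm:generalized}. Section~\ref{sec:failure}
proves Theorem~\ref{thm:failure} and can be read directly after
Subsection~\ref{sec:direct}. The appendix lists the standard facts
\ref{A:hardy}--\ref{A:weak} on Hardy spaces.

\subsection{Notation}

Put $\unit(w)=w/|w|$ for $w\neq0$ and $\unit(0)=1$. Matrices carry the Euclidean
norm $|\cdot|$, and $\adj$ denotes the adjugate. Let $\omega_w$ be harmonic measure
at a point $w$ of the upper half-plane $\Hp$. It is comparable to
$\omega=\omega_\ii=\dd k/[\pi(1+k^2)]$. Unless another measure is named,
convergence in measure refers to $\omega$. We write $H^2_+\subset L^2(\R)$ for the
usual Hardy space of $\Hp$, and $\cH^p\subset L^p(\omega)$ for the Hardy space of
the disc transported to $\Hp$. For $0\leq\ell\in L^1$, the outer function with
boundary modulus $e^{\ell/2}$ is
\[
 \Out[\ell](w)=\exp\Bigl(\frac1{2\pi\ii}\int_\R\frac{\ell(s)}{s-w}\dd s\Bigr),
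 \qquad w\in\Hp.
\]
For a column $Y=(Y_1,Y_2)^{\mathrm T}$ we set $Y^*=(\bar Y_2,\bar Y_1)^{\mathrm T}$.

\section{The scattering transform and a scalar inverse problem}\label{sec:spectral}

We first recall the direct transform. We then study the inverse problem for an
arbitrary coefficient $R$, which need not come from a potential.

\subsection{The direct transform}\label{sec:direct}

Consider the Zakharov--Shabat system
\begin{equation}\label{eq:zs}
 \partial_xY=\begin{pmatrix}-\ii k&u\\ \bar u&\ii k\end{pmatrix}Y.
\end{equation}
We use the following facts. The first two are classical; see
\cite[Part One, Chapter~I]{FaddeevTakhtajan}, \cite[\S3]{DeiftZhou2003} and
\cite[\S2]{BessonovDenisov}. The third is
\cite[Propositions~4.10 and~4.11]{BessonovGubkin}, written in the basis of
\eqref{eq:zs}; its discrete analogue is in \cite{TaoThiele}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S:jost} Let $u$ belong to the Schwartz class $\Sch$. For $\Im k\geq0$
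there are Jost solutions $Y^\pm$ with $e^{\ii kx}Y^-\to(1,0)^{\mathrm T}$ as
$x\to-\infty$ and $e^{-\ii kx}Y^+\to(0,1)^{\mathrm T}$ as $x\to+\infty$. The
functions $e^{\mp\ii kx}Y^\pm$ are bounded, analytic in $k\in\Hp$, continuous up to
$\R$, and within $O(1/|k|)$ of these limits. With $a_u=\det(Y^-,Y^+)$, we have for
real $k$
\begin{equation}\label{eq:ab}
 Y^-=a_u(Y^+)^*+b_uY^+,\qquad |a_u|^2-|b_u|^2=1,\qquad r_u=-b_u/a_u.
\end{equation}
Moreover $r_u\in\Sch$, $\|r_u\|_\infty<1$ and $a_u=\Out[\ell_u]$.
\item\label{S:flow} The flow preserves $\Sch$, where it conserves the energy
$\|u_x\|_2^2+\|u\|_4^4$ and acts by $r_{S(t)u}=e^{4\ii k^2t}r_u$.
\item\label{S:L2} The map $u\mapsto r_u$ extends to $L^2$, with $|r_u|<1$ almost
everywhere and $\int\ell_u=\pi\|u\|_2^2$. If $v_n\to u$ in $L^2$, then
$r_{v_n}\to r_u$ in measure.
\end{enumerate}
For $u\in L^2$ put $a_u=\Out[\ell_u]$. By \ref{S:L2}, Scheff\'e's lemma and
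\ref{A:outer}, the convergence $v_n\to u$ in $L^2$ implies
\begin{equation}\label{eq:continuity}
 \ell_{v_n}\to\ell_u\ \text{ in }L^1,\qquad
 r_{v_n}\to r_u\ \text{ and }\ 1/a_{v_n}\to1/a_u\ \text{ in measure}.
\end{equation}
By density, $\rho_{S(t)u}=\rho_u$ for all $u\in L^2$.

Let $u\in\Sch$. Substitution in \eqref{eq:zs} shows that the potentials
$u(x+x_0)$, $e^{2\ii k_0x}u(x)$, $h^{-1}u(x/h)$ and $e^{\ii\alpha}u(x)$ have the
respective reflection coefficients
\begin{equation}\label{eq:symmetries}
 e^{2\ii kx_0}r_u(k),\qquad r_u(k+k_0),\qquad r_u(hk),\qquad e^{-\ii\alpha}r_u(k).
\end{equation}
For $k\in\Hp$, the identity $\partial_x(|Y_1|^2-|Y_2|^2)=2\Im k\,|Y|^2$ and the decay
of $Y^\pm$ at $\pm\infty$ show that
\[
 f=Y^+_1/Y^+_2\quad\text{and}\quad g=Y^-_2/Y^-_1\quad\text{satisfy}\quad |f|,|g|<1.
\]
Integrating the Riccati equation $f_x=u-2\ii kf-\bar uf^2$ from $+\infty$ gives
\begin{equation}\label{eq:riccati}
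 f(x)=-\int_0^\infty e^{2\ii ks}(u-\bar uf^2)(x+s)\dd s,\qquad
 |f(x)|\leq2\int_0^\infty e^{-2s\Im k}|u(x+s)|\dd s.
\end{equation}

\subsection{The inverse problem}

Let $R$ be a bounded function on $\R$. A $2\times2$ matrix $\Psi=(\Psi^-,\Psi^+)$
with entries in $\cH^2$ is a \emph{solution for $R$} on an open interval $J$ if its
columns satisfy
\begin{equation}\label{eq:columns}
 (\Psi^+)^*=\Psi^-+R\,\Psi^+\qquad\text{a.e.\ on }J.
\end{equation}
Equivalently, for every $\lambda\in\C$ the row $(\psi,\phi)=(\bar\lambda,\lambda)\Psi$
satisfies
\begin{equation}\label{eq:scalar}
 \bar\phi=\psi+R\phi\qquad\text{a.e.\ on }J.
\end{equation}
The rows for $\lambda=1$ and $\lambda=\ii$ determine $\Psi$ linearly. We call $R$
\emph{regular} if $R\in L^2$ and $\|R\|_\infty<1$. We also put
$\Psi^\sharp=((\Psi^+)^*,(\Psi^-)^*)$. This is $\bar\Psi$ conjugated by the exchange
of coordinates, so $\sharp$ respects products and adjugates.

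\begin{lemma}[Solutions of the inverse problem]\label{lem:inverse}
The following hold.
\begin{enumerate}
\item If $\Psi$ and $\widetilde\Psi$ are solutions for the same $R$ on $J$, then
$Q=\widetilde\Psi\adj\Psi$ continues analytically across $J$ by
$Q(\bar k)=Q(k)^\sharp$. If $J=\R$, then $Q=Q^\sharp$ is constant. In particular,
a solution on $\R$ has constant determinant.
\item For regular $R$ there is a unique solution $\Psi[R]$ on $\R$ with
$\Psi[R]-I\in H^2_+$. It has determinant one. If $R_j\to R$ in measure and the
$|R_j|$ are bounded by one regular function, then $\Psi[R_j]-\Psi[R]\to0$ in $H^2_+$.
\item For $u\in\Sch$ we have $\Psi[r_u]=(Y^-/a_u,\,Y^+)|_{x=0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relation \eqref{eq:columns} and its image under $*$ give
\[
 \Psi=\Psi^\sharp\begin{pmatrix}1-|R|^2&\bar R\\-R&1\end{pmatrix}\quad\text{on }J,
\]
and likewise for $\widetilde\Psi$. The last matrix has determinant one, so
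$Q=Q^\sharp$ on $J$. Now (1) follows from \ref{A:glue}.

Let $\Pi$ be the orthogonal projection of $L^2$ onto $H^2_+$. Its kernel consists of
the conjugates of the functions in $H^2_+$. So, for $\phi\in\lambda+H^2_+$, equation
\eqref{eq:scalar} holds on $\R$ with some $\psi\in\bar\lambda+H^2_+$ if and only if
\[
 \phi=\lambda+\Pi\bigl(\overline{R\phi}\bigr).
\]
The right side is a contraction. Its fixed point is real-linear in $\lambda$, and
therefore $(\psi,\phi)=(\bar\lambda,\lambda)\Psi$ for a unique $\Psi\in I+H^2_+$.
The determinant is constant and tends to one at $\ii\infty$. Continuity follows from
$(1-\|R_j\|_\infty)\|\phi_j-\phi\|_2\leq\|(R_j-R)\phi\|_2$, dominated convergence and
\eqref{eq:scalar}. Finally, (3) follows from \ref{S:jost} and uniqueness.
\end{proof}

\subsection{Bounds without a reflection gap}

The contraction degenerates as $\|R\|_\infty\to1$. The next estimates do not.

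\begin{lemma}[A priori bounds]\label{lem:bounds}
Let $R$ be regular, $\ell=-\log(1-|R|^2)$, $\|\ell\|_1\leq m$ and $\sigma=1/\Out[\ell]$.
For $|\lambda|=1$ put $(\psi,\phi)=(\bar\lambda,\lambda)\Psi[R]$ and $\chi=\sigma\phi$.
\begin{enumerate}
\item For every $w\in\Hp$,
\begin{equation}\label{eq:energy}
 \int_\R\bigl(|\psi|^2+|\chi|^2\bigr)\dd\omega_w=2\Re(\phi\psi)(w).
\end{equation}
On the real line,
\begin{equation}\label{eq:two}
 \bar\chi=\bar\sigma\psi+(\bar\sigma/\sigma)R\chi,\qquad
 \bar\psi=\bar\sigma\chi-\bar R\psi.
\end{equation}
\item As $y\to\infty$, $\Psi[R](\ii y)\to I$ at a rate that depends only on $m$.
For every bounded interval $J$ and every $y>0$, with an absolute constant,
\begin{equation}\label{eq:log}
 \int_J\log^+|\Psi[R](k+\ii y)|\dd k\lesssim|J|+m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On $\R$ we have $|\sigma|^2=1-|R|^2$, so \eqref{eq:energy} is the Poisson integral of
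\eqref{eq:key}. The first relation in \eqref{eq:two} is \eqref{eq:scalar} multiplied
by $\bar\sigma$. The second is $\bar\psi=\phi-\bar R\bar\phi=\phi-\bar R(\psi+R\phi)$.

By \eqref{eq:energy}, $\phi\psi$ has positive real part in $\Hp$. Hence $\phi$ and
$\psi$ are outer by \ref{A:smirnov}, and both $\nu_1=\arg(\phi\psi)$ and
$\nu_2=\log|\psi/\phi|$ are the Poisson integrals of their boundary values. On $\R$
we have $\psi=\bar\phi\,(1-R\phi/\bar\phi)$, so that
\[
 |\nu_1|\leq\arcsin|R|\leq2|R|,\qquad |\nu_2|\leq-\log(1-|R|)\leq\ell+|R|.
\]
Since $\phi\psi$ and $\lambda^2\psi/\phi$ tend to one at $\ii\infty$, they equal
$e^{U_1}$ and $e^{U_2}$, where
\[
 U_1(w)=\frac1\pi\int_\R\frac{\nu_1(s)}{s-w}\dd s,\qquad
 U_2(w)=\frac1{\pi\ii}\int_\R\frac{\nu_2(s)}{s-w}\dd s.
\]
Thus $\phi=\lambda e^{(U_1-U_2)/2}$ and $\psi=\bar\lambda e^{(U_1+U_2)/2}$. As
$\|R\|_2^2\leq m$, we have $|U_j(\ii y)|\lesssim\sqrt{m/y}+m/y$, which gives the rate.
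On each horizontal line, $U_1$ has $L^2$ norm $O(\sqrt m)$, and $|\Re U_2|$ is at most
the Poisson integral of $\ell+|R|$. The integral of $|U_1|+|\Re U_2|$ over $J+\ii y$
is therefore $O(\sqrt{m|J|}+m)$. This proves \eqref{eq:log}.
\end{proof}

\section{Strong asymptotics along rays}\label{sec:ray}

In this section we express the ray profile through the value of $\Psi$ at one point,
at height comparable to $t^{-1/2}$ above the stationary point.

\subsection{The model with constant reflection}

The model is classical \cite{Its,DeiftZhou1993}; we normalize it as in \cite{Chen}.
Let $E_\nu(\xi)=e^{\xi^2/4}D_\nu(\xi)$, where $D_\nu$ is the parabolic cylinder
function. It is entire in $(\nu,\xi)$, and $\overline{E_\nu(\xi)}=E_{\bar\nu}(\bar\xi)$.
By \cite[\S\S16.5--16.52]{WhittakerWatson},
\begin{gather}
 E_\nu(\xi)=\xi^\nu\bigl(1+O(|\xi|^{-2})\bigr)\qquad(\xi\to\infty,\ \Re\xi\geq0),
 \label{eq:weber-asymptotic}\\
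 E_\nu(\xi)=e^{\ii\pi\nu}E_\nu(-\xi)
 +\frac{\ii\sqrt{2\pi}\,e^{\ii\pi\nu/2}}{\Gamma(-\nu)}\,e^{\xi^2/2}E_{-\nu-1}(-\ii\xi).
 \label{eq:connection}
\end{gather}
For $0<|\beta|<1$ define
\[
 \tau=-\frac{\log(1-|\beta|^2)}{2\pi},\qquad
 \kappa=\frac{\ii\sqrt{2\pi}\,e^{-\pi\tau/2}}{\beta\,\Gamma(-\ii\tau)},\qquad
 p_\beta=-\sqrt2\,e^{-\ii\pi/4}2^{-\ii\tau}\kappa.
\]
Since $|\Gamma(\ii\tau)|^2=\pi/(\tau\sinh\pi\tau)$, we have $|\kappa|^2=\tau$ and
$|p_\beta|^2=2\tau$. With $c=e^{\pi\tau/4}2^{\ii\tau/2}$ and
$\eta=\sqrt2e^{-\ii\pi/4}\zeta$, put
\[
 W_\beta(\zeta)=\begin{pmatrix}
 \bar c\,e^{-\pi\tau}E_{\ii\tau}(-\ii\eta)&\bar c\,\kappa E_{-\ii\tau-1}(\eta)\\
 -c\,\bar\kappa\,e^{-\pi\tau}E_{\ii\tau-1}(-\ii\eta)&c\,E_{-\ii\tau}(\eta)
 \end{pmatrix},\qquad f_\beta=\frac{(W_\beta)_{12}}{(W_\beta)_{22}}.
\]
This matrix is continuous in $\beta$ for $0<|\beta|<1$. We set $W_0=I$.

\begin{lemma}[The model solution]\label{lem:model}
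For $0<|\beta|<1$, the matrix $W_\beta$ is a solution on $\R$ for
$R=\beta e^{\ii\zeta^2}$. Its determinant is one, and $-2Nf_\beta(\ii N)\to p_\beta$
as $N\to+\infty$.
\end{lemma}

\begin{proof}
Let $-1\leq\Re\nu\leq0$. Then $E_\nu$ is bounded for $\Re\xi\geq0$ by
\eqref{eq:weber-asymptotic}. It is bounded for $\pi/2\leq\arg\xi\leq3\pi/4$ by
\eqref{eq:connection}, and so for $|\arg\xi|\leq3\pi/4$ by conjugation. This sector
contains $\eta$ and $-\ii\eta$ when $\zeta\in\Hp$. Hence $W_\beta$ is bounded in $\Hp$.

For real $\zeta$ take $\xi=\bar\eta=\ii\eta$ in \eqref{eq:connection}, with
$\nu=\ii\tau$ and with $\nu=\ii\tau-1$. We obtain
\begin{align*}
 \overline{E_{-\ii\tau}(\eta)}
 &=e^{-\pi\tau}E_{\ii\tau}(-\ii\eta)+\kappa R\,E_{-\ii\tau-1}(\eta),\\
 \overline{E_{-\ii\tau-1}(\eta)}
 &=-e^{-\pi\tau}E_{\ii\tau-1}(-\ii\eta)+(\kappa/\tau)R\,E_{-\ii\tau}(\eta).
\end{align*}
Multiplied by $\bar c$ and $c\bar\kappa$ respectively, these are the two components of
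\eqref{eq:columns}. The determinant is thus constant. Its value and the last limit
follow from \eqref{eq:weber-asymptotic} at $\eta=\sqrt2e^{\ii\pi/4}N$.
\end{proof}

\subsection{Convergence to the model}

The next lemma says that a potential whose scattering data are close to those of the
model has local averages close to $p_\beta$, up to a rotation which can be read from
$\Psi(\ii)$.

\begin{lemma}[The local limit]\label{lem:local}
Let $q_n\in\Sch$ and $\Lambda>0$ satisfy $\int_0^y|q_n|\leq\Lambda y$ for all $y>0$.
Assume that $r_{q_n}\to\beta e^{\ii\zeta^2}$ and $\sigma_n=1/a_{q_n}\to\sigma$ in
$L^2(\omega)$, for constants $0<|\beta|<1$ and $\sigma\neq0$. Put
\[
 L_n=\Psi[r_{q_n}](\ii)\,W_\beta(\ii)^{-1},\qquad d_n=\unit\bigl((L_n)_{22}\bigr).
\]
Then $L_n-\diag(\bar d_n,d_n)\to0$, and
\begin{equation}\label{eq:local}
 \lim_{N\to\infty}\limsup_{n\to\infty}
 \Bigl|2N\int_0^\infty e^{-2Ny-\ii y^2}q_n(y)\dd y-\bar d_n^{\,2}p_\beta\Bigr|=0.
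\end{equation}
\end{lemma}

\begin{proof}
Let $f_n(y,\zeta)$ and $g_n(y,\zeta)$ be the quotients of the Jost solutions of $q_n$.
An integration by parts in \eqref{eq:riccati} gives
\begin{equation}\label{eq:f-small}
 |f_n(y,\ii N)|\leq\Lambda(2y+1/N),\qquad y\geq0,\ N>0.
\end{equation}
Inserting this in the integral equation at $y=0$, and using
$N\int_0^\infty e^{-Ny}|q_n|\leq\Lambda$, we get
\begin{equation}\label{eq:f-linear}
\begin{split}
 \Bigl|2N\int_0^\infty e^{-2Ny-\ii y^2}q_n\dd y+2Nf_n(0,\ii N)\Bigr|
 &\leq2N\int_0^\infty e^{-2Ny}\bigl(y^2+|f_n|^2\bigr)|q_n|\dd y\\
 &\lesssim(\Lambda+\Lambda^3)N^{-2}.
\end{split}
\end{equation}

Let $\Psi_n=\Psi[r_{q_n}]$, and define $\psi_n,\phi_n,\chi_n$ as in
Lemma~\ref{lem:bounds}. By Lemma~\ref{lem:inverse}(3) and $\det\Psi_n=1$,
\[
 \phi_n\psi_n=\frac{(\lambda+\bar\lambda f_n)(\bar\lambda+\lambda g_n)}{1-f_ng_n}
 \bigg|_{y=0}.
\]
At $\zeta=2\ii\Lambda$ we have $|f_n|\leq1/2$, so $|\phi_n\psi_n|\leq6$ there. By
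\eqref{eq:energy}, $\psi_n$ and $\chi_n$ are bounded in $\cH^2$. From any subsequence
extract one along which they converge weakly for $\lambda=1,\ii$. By \ref{A:weak}, the
first relation in \eqref{eq:two} passes to the limits $\psi,\chi$. It says that $\psi$
and $\phi=\chi/\sigma$ satisfy \eqref{eq:scalar} with $R=\beta e^{\ii\zeta^2}$. Since
$\sigma_n\to\sigma$ in $\cH^2$, the matrices $\Psi_n$ converge locally uniformly to a
solution $\Psi$ for this $R$ on $\R$, with $\det\Psi=1$. By Lemmas~\ref{lem:inverse}(1)
and~\ref{lem:model},
\[
 \Psi=\begin{pmatrix}\bar d&d'\\ \bar d'&d\end{pmatrix}W_\beta,\qquad |d|^2-|d'|^2=1.
\]
Consequently $f_n(0,\ii N)\to(\bar df_\beta+d')/(\bar d'f_\beta+d)$, with $f_\beta$
evaluated at $\ii N$. As $N\to\infty$ this quotient tends to $d'/d$, while its modulus
is at most $\Lambda/N$ by \eqref{eq:f-small}. Hence $d'=0$ and $|d|=1$. Therefore
$L_n\to\diag(\bar d,d)$ and $d_n\to d$, so that
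\[
 L_n-\diag(\bar d_n,d_n)\to0,\qquad d_n^2f_n(0,\ii N)\to f_\beta(\ii N).
\]
These two limits do not depend on the subsequence, so they hold for the whole sequence.
Now \eqref{eq:local} follows from \eqref{eq:f-linear} and Lemma~\ref{lem:model}.
\end{proof}

\subsection{The ray profile}

To a time $t>0$ and a ray $z\in\R$ we attach
\begin{equation}\label{eq:scales}
 k_0=-\frac z2,\qquad h=\frac1{2\sqrt t},\qquad \theta(k)=4t(k-k_0)^2.
\end{equation}
For a sequence of times $t_n$ we write $h_n$ and $\theta_n$. Until the end of
Section~\ref{sec:phase}, $u_0\in L^2$ is fixed, $r=r_{u_0}$ and $\rho=\rho_{u_0}$.
Note that $|p_{r(k_0)}|^2=2\rho(z)$ wherever $\rho(z)>0$.

\begin{proposition}[Amplitude and phase]\label{prop:ray}
Let $v_n\in\Sch$, $v_n\to u_0$ in $L^2$, and $t_n\to\infty$. Where $\rho(z)>0$, put
\[
 L_n(z)=\Psi[r_{v_n}e^{\ii\theta_n}](k_0+\ii h_n)\,W_{r(k_0)}(\ii)^{-1},\qquad
 d_n=\unit\bigl((L_n)_{22}\bigr),\qquad H_n=\frac{\bar d_n^{\,2}p_{r(k_0)}}{\sqrt2},
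\]
and put $H_n=0$ elsewhere. Then, along a subsequence:
\begin{enumerate}
\item $L_n-\diag(\bar d_n,d_n)\to0$ almost everywhere on $\{\rho>0\}$.
\item $\|G_{v_n}(t_n)-H_n\|_2\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G_n=G_{v_n}(t_n)$. For each $z$ consider the rescaled potential
\[
 q_n(y)=h_n^{-1}e^{-\ii t_nz^2-\ii zy/h_n}(S(t_n)v_n)(2t_nz+y/h_n)
 =\sqrt2\,e^{\ii y^2}G_n(z+2h_ny).
\]
By \ref{S:flow} and \eqref{eq:symmetries},
\[
 r_{q_n}(\zeta)=r_{v_n}(k_0+h_n\zeta)\,e^{\ii\zeta^2},\qquad
 a_{q_n}(\zeta)=a_{v_n}(k_0+h_n\zeta).
\]
By uniqueness, $\Psi[r_{q_n}](\zeta)=\Psi[r_{v_n}e^{\ii\theta_n}](k_0+h_n\zeta)$.

We check the hypotheses of Lemma~\ref{lem:local}. The functions $r_{v_n}$ are bounded
by one and converge to $r$ in $L^2_{\rm loc}$ by \eqref{eq:continuity}. By continuity
of translations and dominated convergence in $\zeta$,
\[
 \int_J\int_\R|r_{v_n}(k_0+h_n\zeta)-r(k_0)|^2\dd\omega(\zeta)\dd k_0\longrightarrow0
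\]
for every bounded interval $J$. The same holds for $1/a_{v_n}$. Along a subsequence,
the convergence hypotheses therefore hold for almost every $z$ with $\rho(z)>0$, with
$\beta=r(k_0)$ and $\sigma=1/a_{u_0}(k_0)$. Next let $\cM$ be the uncentered
Hardy--Littlewood maximal operator, fix $K\geq1$, and put
\[
 \Omega_n=\bigl\{z:\ \rho(z)>0,\ \cM G_n(z)\leq K\sqrt{\rho(z)}\bigr\}.
\]
For $z\in\Omega_n$ the remaining hypothesis holds with $\Lambda=K\sqrt{2\rho(z)}$. So,
for almost every $z$, the lemma applies along the indices $n$ with $z\in\Omega_n$,
whenever there are infinitely many of them.

It gives first that $\one_{\Omega_n}(L_n-\diag(\bar d_n,d_n))\to0$ almost everywhere.
By the maximal theorem,
$\int_{\Omega_n^c}\rho\leq K^{-2}\|\cM G_n\|_2^2\lesssim K^{-2}$. As $K$ is arbitrary,
the convergence in (1) holds in measure for $\rho\dd z$, and thus almost everywhere
along a further subsequence.

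To prove (2), let $N\in\N$ and define
\[
 T_NG_n(z)=2N\int_0^\infty e^{-2Ny}G_n(z+2h_ny)\dd y,
 \qquad\text{so that}\quad |T_NG_n|\leq\cM G_n.
\]
By \eqref{eq:local}, $\lim_N\limsup_n\one_{\Omega_n}|T_NG_n-H_n|=0$ almost everywhere.
Since $|H_n|=\sqrt\rho$, the product $|T_NG_n-H_n||H_n|$ is at most $(K+1)\rho$ on
$\Omega_n$, and at most $2(\cM G_n)^2/K$ elsewhere. We apply the reverse Fatou lemma in
$n$ and dominated convergence in $N$ to the first part, and then let $K\to\infty$. The
result is
\begin{equation}\label{eq:pairing}
 \lim_{N\to\infty}\limsup_{n\to\infty}|\langle T_NG_n-H_n,H_n\rangle|=0.
\end{equation}
The Fourier multiplier $\mu(\xi)=(1-\ii h_n\xi/N)^{-1}$ of $T_N$ satisfies
$|1-\mu|^2=1-|\mu|^2$. Hence
\begin{align*}
 \tfrac12\|G_n-H_n\|_2^2&\leq\|G_n-T_NG_n\|_2^2+\|T_NG_n-H_n\|_2^2\\
 &=\|G_n\|_2^2-\|H_n\|_2^2-2\Re\langle T_NG_n-H_n,H_n\rangle.
\end{align*}
Here $\|G_n\|_2^2=\|v_n\|_2^2\to\|u_0\|_2^2=\int\rho=\|H_n\|_2^2$, and
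\eqref{eq:pairing} finishes the proof.
\end{proof}

\section{The asymptotic phase}\label{sec:phase}

The number $d_n$ in Proposition~\ref{prop:ray} depends on the whole reflection
coefficient. We now show that it can be computed from the restriction to a small
interval around $k_0$ and one explicit outer factor.

\subsection{The limit at a fixed height}

\begin{lemma}[The diagonal limit]\label{lem:height}
Fix $z$ and let $t_n\to\infty$. Let $R_n$ be regular functions which converge in
measure, and assume that $-\log(1-|R_n|^2)\to\ell$ in $L^1$. Then, locally uniformly
in $\Hp$,
\[
 \Psi[R_ne^{\ii\theta_n}]\longrightarrow\diag(A^{-1},A),\qquad
 A=\Out[\ell\one_{(-\infty,k_0)}].
\]
\end{lemma}

\begin{proof}
Fix $|\lambda|=1$, and let $\psi_n,\phi_n,\chi_n,\sigma_n$ be attached to
$R_ne^{\ii\theta_n}$ by Lemma~\ref{lem:bounds}. By \ref{A:outer}, $\sigma_n$ converges
to $\sigma=1/\Out[\ell]$ in measure and locally uniformly. By part (2) of that lemma
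and \eqref{eq:energy} at a point $w=\ii y$ with $y$ large, $\psi_n$ and $\chi_n$ are
bounded in $\cH^2$. Let $\psi,\chi$ be weak limits along a subsequence, and let
$\phi=\chi/\sigma$. It suffices to show that $\phi=\lambda A$ and $\psi=\bar\lambda/A$.

Let $J\subset(k_0,\infty)$ be a compact interval. By Cauchy's theorem,
$\int_Je^{\ii\theta_n}\chi_n\dd k$ equals the integral over the upper semicircle with
diameter $J$. There $|\chi_n|\lesssim_J(\Im k)^{-1/2}$ by \ref{A:hardy}, and
\[
 |e^{\ii\theta_n(k)}|=e^{-8t_n(\Re k-k_0)\Im k}.
\]
So the integral tends to zero by dominated convergence. As $J$ is arbitrary,
$e^{\ii\theta_n}\chi_n\to0$ weakly in $L^2((k_0,\infty),\omega)$. In the same way,
$e^{-\ii\theta_n}\psi_n\to0$ weakly on $(-\infty,k_0)$. Using \ref{A:weak}, we pass to
the limit in the first relation of \eqref{eq:two} to the right of $k_0$, and in the
second to the left:
\[
 \bar\chi=\bar\sigma\psi\quad\text{on }(k_0,\infty),\qquad
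 \bar\psi=\bar\sigma\chi\quad\text{on }(-\infty,k_0).
\]
Since $|A|=1$ on the right and $|A|=1/|\sigma|$ on the left, both relations say that
$\phi/A=\overline{A\psi}$. The common modulus is $|\psi|$ on the right and $|\chi|$ on
the left, so it belongs to $L^2(\omega)$. By \ref{A:smirnov}, $\phi/A$ and $A\psi$ are
in $\cH^2$. By \ref{A:glue}, they are conjugate constants. Finally $\phi/A=\lambda$,
because $A(\ii y)\to1$ and $\phi_n(\ii y)\to\lambda$ uniformly in $n$ as $y\to\infty$.
\end{proof}

\subsection{Restriction to a spectral interval}

A \emph{$\delta$-window} at $z$ is an interval $J=(k_-,k_+)$ for which $k_0-k_-$ and
$k_+-k_0$ belong to $[\delta,2\delta]$. For $v\in\Sch$ and such a window, define
\[
 \Delta=\Out[\ell_v\one_{(-\infty,k_-)}],\qquad
 \Psi^J_{v,t,z}=\Psi[\one_J\Delta^2r_ve^{\ii\theta}]\diag(\Delta^{-1},\Delta).
\]
The functions $\Delta^{\pm1}$ are bounded, and $\bar\Delta=\Delta^{-1}$ on $J$. It
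follows from \eqref{eq:columns} that $\Psi^J_{v,t,z}$ is a solution on $J$ for
$r_ve^{\ii\theta}$.

\begin{proposition}[Comparison at the stationary scale]\label{prop:window}
Let $v_n\in\Sch$, $v_n\to u_0$ in $L^2$, and $t_n\to\infty$. Fix $z$ and $\delta>0$.
Then, uniformly over the $\delta$-windows $J$ at $z$,
\[
 \bigl(\Psi^J_{v_n,t_n,z}\,\Psi[r_{v_n}e^{\ii\theta_n}]^{-1}\bigr)(k_0+\ii h_n)
 \longrightarrow I.
\]
\end{proposition}

\begin{proof}
It suffices to treat windows $J_n$ whose endpoints converge, say to $k_\pm$. Let
$\Delta_n$ be their outer factors, and let $Q_n$ be the quotient in the statement. By
\eqref{eq:continuity} and \ref{A:outer}, Lemma~\ref{lem:height} applies both to
$r_{v_n}$ and to $\one_{J_n}\Delta_n^2r_{v_n}$. Since
\[
 \Out[\ell_{u_0}\one_{(k_-,k_0)}]\,\Out[\ell_{u_0}\one_{(-\infty,k_-)}]
 =\Out[\ell_{u_0}\one_{(-\infty,k_0)}],
\]
the two solutions have the same diagonal limit. Thus $Q_n\to I$ in $\Hp$.

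By Lemma~\ref{lem:inverse}(1), $Q_n$ is analytic in the disc $B=\{|k-k_0|<\delta\}$,
with $|Q_n(\bar k)|=|Q_n(k)|$. Inversion preserves the norm of a matrix of determinant
one, so in $\Hp$
\[
 \log^+|Q_n|\leq\log^+\bigl|\Psi[\one_{J_n}\Delta_n^2r_{v_n}e^{\ii\theta_n}]\bigr|
 +\log|\Delta_n|+\log^+\bigl|\Psi[r_{v_n}e^{\ii\theta_n}]\bigr|.
\]
The middle term is nonnegative and has integral at most $\|\ell_{v_n}\|_1$ on each
horizontal line. The other two obey \eqref{eq:log}. Hence the area integrals of
$\log^+|Q_n|$ over $B$ are bounded. These functions are subharmonic, so $Q_n$ is
uniformly bounded on compact subsets of $B$. By Vitali's theorem, $Q_n\to I$ uniformly
on a neighborhood of $k_0$.
\end{proof}

\subsection{Construction of the phase}\label{sec:construction}

We follow the construction of \cite[\S5.3]{Chen}. For $v\in\Sch$ and a window $J$ at
$z$, put
\[
 \gamma_v^J(t,z)=\unit\Bigl(\bigl(\Psi^J_{v,t,z}(k_0+\ii h)\,
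 W_{r_v(k_0)}(\ii)^{-1}\bigr)_{22}\Bigr)^{-2}.
\]
An \emph{admissible regularization} of $u_0$ consists of the following choices.
\begin{enumerate}
\item Schwartz functions $u^{(j)}\to u_0$ in $L^2$ and a measurable index
$j(t)\to\infty$ such that $C(t)\|u^{(j(t))}-u_0\|_2\to0$. Here $C(t)$ is a Lipschitz
constant for $S(t)$ on the ball of radius $\|u_0\|_2+1$.
\item For all $j$ and all integers $m\geq1$, a probability measure $P_{j,m,z}$ on the
$2^{-m}$-windows at $z$, depending measurably on $z$.
\end{enumerate}
For example, let $u^{(j)}$ be the first partial sum of the Hermite series of $u_0$ with
error less than $2^{-j}$, let $j(t)=\lceil t^2\rceil$, and use the single window
$(k_0-2^{-m},k_0+2^{-m})$. The choice in \cite{Chen} is also admissible. It uses Hermite
sums, and endpoints distributed uniformly on a sublevel set of the Poisson maximal
function of $\ell_{u^{(j)}}$. There $\gamma_v^J$ is written with the $(1,1)$ entry of the
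$\sharp$-reflected matrices, which gives the same number.

For $t\geq16$ and $\rho(z)>0$ define
\[
 \Phi_m(t,z)=\unit\Bigl(\int\gamma^J_{u^{(j(t))}}(t,z)\dd P_{j(t),m,z}(J)\Bigr)
 \unit\bigl(p_{r(k_0)}\bigr),
\]
and set $\Phi_m=1$ where $\rho=0$. Let $m(t)$ be the largest integer
$m\in[1,\frac14\log_2t]$ such that
\begin{equation}\label{eq:test}
 \bigl\|\sqrt\rho\,\bigl(\Phi_m(t)-\Phi_1(t)\bigr)\bigr\|_2\leq1/m.
\end{equation}
The phase is $\Phi_{u_0}(t)=\Phi_{m(t)}(t)$ for $t\geq16$, and $\Phi_{u_0}(t)=1$ for
$t<16$.

\begin{proof}[Proof of Theorem~\ref{thm:generalized}]
By Lemma~\ref{lem:inverse}(2) and \ref{A:outer}, the matrix $\Psi^J_{v,t,z}(k_0+\ii h)$
is continuous in $(t,z,k_-,k_+)$ for fixed $v$. Hence $\Phi_m$, $m(t)$ and $\Phi_{u_0}$
are measurable.

We claim that, for every fixed $m$,
\begin{equation}\label{eq:fixed-m}
 \|G_{u_0}(t)-\sqrt\rho\,\Phi_m(t)\|_2\longrightarrow0.
\end{equation}
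It is enough to prove this along a subsequence of an arbitrary sequence $t_n\to\infty$.
Put $v_n=u^{(j(t_n))}$, so that $\|G_{u_0}(t_n)-G_{v_n}(t_n)\|_2\to0$. Choose a
subsequence as in Proposition~\ref{prop:ray}, along which also $r_{v_n}\to r$ almost
everywhere. For almost every $z$ with $\rho(z)>0$, Propositions~\ref{prop:ray}(1)
and~\ref{prop:window} and the continuity of $W_\beta$ give
\[
 \Psi^J_{v_n,t_n,z}(k_0+\ii h_n)\,W_{r_{v_n}(k_0)}(\ii)^{-1}
 =(I+o(1))\,L_n\,(I+o(1))=\diag(\bar d_n,d_n)+o(1),
\]
uniformly over the $2^{-m}$-windows. Thus $\gamma^J_{v_n}(t_n,z)-\bar d_n^{\,2}\to0$
uniformly in $J$. It follows that $\sqrt\rho\,\Phi_m(t_n)-H_n\to0$ almost everywhere,
and in $L^2$ by dominated convergence. Proposition~\ref{prop:ray}(2) now gives
\eqref{eq:fixed-m}.

By \eqref{eq:fixed-m}, each $m$ satisfies \eqref{eq:test} for all large $t$. So
$m(t)\to\infty$, and
\[
 \|G_{u_0}(t)-\sqrt\rho\,\Phi_{u_0}(t)\|_2
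 \leq\|G_{u_0}(t)-\sqrt\rho\,\Phi_1(t)\|_2+\frac1{m(t)}\longrightarrow0.
\]
This is \eqref{eq:generalized}. The statements on $|G_{u_0}|$ and part (2) follow from it
by the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\section{Generic failure of a fixed profile}\label{sec:failure}

Write $Z_u(t)=e^{\ii\rho_u\log t}F_u(t)$. For fixed $t$, the map $u\mapsto Z_u(t)$ is
continuous on $L^2$, by continuity of the flow, \eqref{eq:continuity} and dominated
convergence. We first show that \eqref{eq:fixed} forces $Z_{u_0}(t)$ to converge.

\subsection{The modulus of a fixed profile}

\begin{lemma}\label{lem:modulus}
If $u_0,V\in L^2$ satisfy \eqref{eq:fixed}, then $|V|^2=\rho_{u_0}$, and so
$Z_{u_0}(t)\to V$ in $L^2$.
\end{lemma}

\begin{proof}
Fix $w\in\Hp$ and put $y=\Im w$. For $u\in\Sch$, the function $e^{-\ii wx}Y_2^+(x,w)$
has logarithmic derivative $\bar uf$, and its limits at $-\infty$ and $+\infty$ are
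$a_u(w)$ and $1$. Together with $a_u=\Out[\ell_u]$, this gives
\[
 \int_\R\frac{2y\,\rho_u(\xi)}{|\xi+2w|^2}\dd\xi=\log|a_u(w)|=-\Re\int_\R\bar uf\dd x.
\]
Insert \eqref{eq:riccati} on the right. By Plancherel's theorem, the term $u$ contributes
$\int2y|\widehat u(\xi)|^2|\xi+2w|^{-2}\dd\xi$. The term $\bar uf^2$ contributes at most
$\|u\|_2^2\|f\|_\infty^2/(2y)$, and $\|f\|_\infty\lesssim_y\|u\|_{L^2+L^6}$ by
\eqref{eq:riccati}. Hence
\begin{equation}\label{eq:poisson}
 \Bigl|\int_\R\frac{\rho_u(\xi)-|\widehat u(\xi)|^2}{|\xi+2w|^2}\dd\xi\Bigr|
 \lesssim_y\|u\|_2^2\,\|u\|_{L^2+L^6}^2.
\end{equation}
By density this holds for all $u\in L^2$.

Let $\widehat{v_T}=Ve^{-\ii|V|^2\log T}$. On $[T,T+\sqrt T]$ we have $\log(t/T)\to0$ as
$T\to\infty$, so \eqref{eq:fixed} gives $\|S(t)u_0-e^{\ii t\partial_x^2}v_T\|_2\to0$
uniformly there. The Strichartz estimate
$\|e^{\ii t\partial_x^2}v\|_{L^6_{t,x}}\lesssim\|v\|_2$ \cite{Strichartz} provides a time
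$t_T$ in this interval with $\|e^{\ii t_T\partial_x^2}v_T\|_6\lesssim T^{-1/12}\|V\|_2$.
Thus $u=S(t_T)u_0$ tends to zero in $L^2+L^6$, while $\rho_u=\rho_{u_0}$ and
$|\widehat u|^2\to|V|^2$ in $L^1$. By \eqref{eq:poisson}, the Poisson integral of
$\rho_{u_0}-|V|^2$ vanishes identically, and the lemma follows.
\end{proof}

\subsection{Changing the sign of a distant bump}

\begin{lemma}\label{lem:bump}
Let $v,q\in C_c^\infty$ be nonzero, and let $u_X^\pm=v\pm q(\cdot-X)$.
\begin{enumerate}
\item For each fixed $t>0$,
\[
 \limsup_{X\to+\infty}\|S(t)u_X^+-S(t)u_X^-\|_2\leq2\|q\|_2.
\]
\item For all large $X$ we have $\rho_{u_X^+}(\xi)-\rho_{u_X^-}(\xi)=D(\xi,X\xi)$, where
the continuous function $D(\xi,\vartheta)$ is independent of $X$, is $2\pi$-periodic in
$\vartheta$, and is nonzero almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Conservation of mass and energy bounds $S(t)u_X^\pm$ and $S(t)v$ in $H^1$, hence in
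$L^\infty$, uniformly in $t$ and $X$. So $w=S(t)u_X^\pm-S(t)v$ satisfies
$|\ii w_t+w_{xx}|\leq C|w|$. Take $0\leq\eta\in C_c^\infty(-\frac12,\frac12)$ equal to one
near the origin. Then
\[
 \frac{\mathrm d}{\mathrm dt}\int\eta(x/X)|w|^2\dd x
 \leq2C\int\eta(x/X)|w|^2\dd x+\frac{2\|\eta'\|_\infty}X\|w\|_2\|w_x\|_2.
\]
For large $X$ the integral vanishes at $t=0$. By Gronwall's inequality, $w(t)\to0$ in
$L^2_{\rm loc}$, and thus weakly in $L^2$, as $X\to\infty$. Conservation of mass then gives
\[
 \|w(t)\|_2^2=\|u_X^\pm\|_2^2-\|v\|_2^2-2\Re\langle w(t),S(t)v\rangle
 \longrightarrow\|q\|_2^2,
\]
which proves (1).

Between the two supports, \eqref{eq:ab} and \eqref{eq:symmetries} show that the Jost
solutions of $u_X^\pm$ are
\[
 Y^-=\bigl(a_ve^{-\ii kx},\,b_ve^{\ii kx}\bigr)^{\mathrm T},\qquad
 Y^+=\bigl(\mp e^{2\ii kX}\bar b_qe^{-\ii kx},\,a_qe^{\ii kx}\bigr)^{\mathrm T}
 \qquad(k\in\R).
\]
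Hence $a_{u_X^\pm}=a_va_q\pm e^{2\ii kX}b_v\bar b_q$. Since
$\rho_u(\xi)=\pi^{-1}\log|a_u(-\xi/2)|$, the formula in (2) holds with
\[
 D(\xi,\vartheta)=\frac1\pi\log\Bigl|\frac{1+\mu(\xi)e^{-\ii\vartheta}}
 {1-\mu(\xi)e^{-\ii\vartheta}}\Bigr|,\qquad
 \mu(\xi)=\frac{b_v\bar b_q}{a_va_q}(-\xi/2),\qquad|\mu|<1.
\]
The functions $b_v$ and $b_q$ are entire because the supports are compact. By \ref{S:L2}
they do not vanish identically. So $\mu\neq0$ almost everywhere, and $D$ vanishes only
where $\Re(\mu e^{-\ii\vartheta})=0$, which is a null set.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Put $\varepsilon=M/5$. Every nonempty open set $U\subset\Sigma_M$ contains, for all large
$X$, a pair $u_X^\pm$ as in Lemma~\ref{lem:bump} with $\|q\|_2\leq\varepsilon$. Indeed,
truncation and normalization give some $u\in U\cap C_c^\infty$. Take $v=u\cos\alpha$ and
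$q=u\sin\alpha$. Then $\|u_X^\pm\|_2=M$ once the supports are disjoint. The norms defining
the topology are translation invariant, so one small $\alpha>0$ works for all such $X$.

The sets $\{u\in\Sigma_M:\|xu\|_2\leq n\}$ are closed by Fatou's lemma. They have empty
interior, because $\|xu_X^+\|_2\to\infty$. Thus (1) holds on a residual set.

For integers $T\geq1$ consider the closed sets
\[
 \mathcal C_T=\bigl\{u\in\Sigma_M:\ \|Z_u(t)-Z_u(T)\|_2\leq\varepsilon
 \text{ for all }t\geq T\bigr\}.
\]
Their union contains every $u$ for which $Z_u(t)$ converges. By Lemma~\ref{lem:modulus},
it also contains every $u$ for which \eqref{eq:fixed} holds. It remains to show that each
$\mathcal C_T$ has empty interior.

Suppose not. By continuity of $u\mapsto Z_u(T)$, there are a nonempty open set $U$ and a
function $Z$ with $\|Z\|_2=M$ such that
\[
 \|F_u(t)-e^{-\ii\rho_u\log t}Z\|_2=\|Z_u(t)-Z\|_2\leq2\varepsilon
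 \qquad(u\in U,\ t\geq T).
\]
Apply this to $u_X^\pm\in U$ at a fixed time $t=e^s\geq T$. By Lemma~\ref{lem:bump},
\[
 \limsup_{X\to\infty}\int_\R\bigl|e^{\ii sD(\xi,X\xi)}-1\bigr|^2|Z(\xi)|^2\dd\xi
 \leq(6\varepsilon)^2.
\]
Average over $0\leq X\leq X_1$ and let $X_1\to\infty$. Periodicity and dominated
convergence give
\[
 \frac1{2\pi}\int_\R\int_0^{2\pi}\bigl(2-2\cos sD(\xi,\vartheta)\bigr)
 |Z(\xi)|^2\dd\vartheta\dd\xi\leq36\varepsilon^2\qquad(s\geq\log T).
\]
Now average over $\log T\leq s\leq s_1$ and let $s_1\to\infty$. Since $D\neq0$ almost
everywhere, the cosine disappears. We obtain $2M^2\leq36M^2/25$, a contradiction.
\end{proof}

\appendix
\section{Facts on Hardy spaces}\label{app:hardy}

The first four facts are standard; see \cite[Chapters~II and~III]{Garnett}.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A:hardy} A function $F$ is in $\cH^2$ if and only if $F/(k+\ii)\in H^2_+$. Thus
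$\cH^2$ contains $H^2_+$ and the bounded analytic functions, and
$|F(w)|\lesssim|w+\ii|(\Im w)^{-1/2}\|F\|_{\cH^2}$. Weak convergence in $\cH^2$ implies
locally uniform convergence in $\Hp$. A product of two $\cH^2$ functions is in $\cH^1$. Every
$F\in\cH^1$ is the Poisson integral of its boundary values, and $F(\cdot+\ii y)\to F$ in
$L^1_{\rm loc}$ as $y\downarrow0$.
\item\label{A:glue} If $F_1,F_2\in\cH^1$ and $F_1=\bar F_2$ almost everywhere on an open
interval, then $\overline{F_2(\bar k)}$ continues $F_1$ analytically across it, by Morera's
theorem. If the interval is $\R$, both functions are constant, as one sees from their Fourier
coefficients on the circle.
\item\label{A:smirnov} An analytic function with positive real part is outer. If a product of
two $\cH^2$ functions is outer, so are the factors. The product of an $\cH^2$ function and an
outer function is in $\cH^2$ as soon as its boundary values are in $L^2(\omega)$ (Smirnov's
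theorem).
\item\label{A:outer} For $0\leq\ell\in L^1$, the function $2\log|\Out[\ell]|$ is the Poisson
integral of $\ell$, and $\Out[\ell](\ii y)\to1$ as $y\to\infty$. If $\ell_n\to\ell$ in $L^1$,
then $\Out[\ell_n]\to\Out[\ell]$ locally uniformly in $\Hp$. The boundary values converge in
measure, by the weak $(1,1)$ bound for the Hilbert transform.
\item\label{A:weak} If $F_n\to F$ weakly in $L^2(\omega)$, and uniformly bounded functions
$\mu_n$ converge in measure to $\mu$, then $\mu_nF_n\to\mu F$ weakly. Indeed,
$\bar\mu_ng\to\bar\mu g$ strongly for each $g\in L^2(\omega)$.
\end{enumerate}

\end{document}
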